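\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\torus}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Rexp}{\mathfrak R_{\exp}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\Re}{\operatorname{Re}}
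\renewcommand{\Im}{\operatorname{Im}}

\title{O-minimal Reachability for Continuous Linear\\ Dynamical Systems is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in verification is whether the solution of a linear differential equation ever enters a given set of error states. For error sets definable with real exponentiation, Almagor, Kelmendi, Ouaknine and Worrell showed, assuming Schanuel's conjecture, that one can decide whether an o-minimal invariant certifies safety. We prove unconditionally that safety itself is undecidable in this setting. This is so for open error sets and for a fixed system as simple as the Poisson process modulo $23$. More generally, it is so for every system that is not quasi-periodic and whose frequencies span, up to scaling, a totally real number field of degree at least $11$. For quasi-periodic systems we show that the same problem is decidable, assuming Schanuel's conjecture. We further prove that the continuous Skolem problem becomes undecidable, for a fixed finite set of algebraic frequencies, once its amplitudes may involve logarithms as well as real exponentials.
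\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{continuous linear dynamical system} (CDS) consists of a differential equation $\dot{\vect x}=A\vect x$ and an initial point. Such systems describe electrical and mechanical networks, continuous-time Markov chains, and the individual modes of hybrid automata. The basic verification question about them is \emph{reachability}: does the orbit $\{\vect x(t):t\ge0\}$ meet a given set $Y$ of error states? If it does not, the system is \emph{safe}.

Reachability is decidable when $Y$ is a point~\cite{Hainry}. When $Y$ is a hyperplane it is the \emph{continuous Skolem problem}, which asks whether a finite sum
\begin{equation}
\label{eq:skolem}
f(t)=\sum_{\omega\in\Omega}\big(g_\omega(t)\cos\omega t+h_\omega(t)\sin\omega t\big)
\end{equation}
has a zero in $[0,\infty)$. Here the \emph{frequencies} $\omega$ are real algebraic numbers, and the \emph{amplitudes} $g_\omega,h_\omega$ are sums of terms $c\,t^je^{\rho t}$ with $c,\rho$ real algebraic. Decidability of this problem is open, and would have major consequences in Diophantine approximation~\cite{Bell,COW-skolem,COW-recurrent}.

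Almagor, Kelmendi, Ouaknine and Worrell~\cite{AKOW} approach safety through invariants. Their error sets range over an o-minimal structure that includes all sets definable in the real exponential field $\Rexp$. Assuming Schanuel's conjecture, they decide whether some o-minimal inductive invariant separates the orbit from such a set. An invariant of this kind is sufficient for safety but not necessary. It is natural to ask whether the remaining instances could be settled by a richer class of certificates, or by further progress in number theory.

\subparagraph*{Main Contributions.}
We show that they cannot. Consider the Markov chain
\begin{equation}
\label{eq:poisson}
\dot x_j=x_{j-1}-x_j\quad(j\in\ZZ/23\ZZ),\qquad \vect x(0)=(1,0,\ldots,0),
\end{equation}
which counts the arrivals of a Poisson process modulo $23$. We prove that it is undecidable whether its orbit meets a given open $\Rexp$-definable set. It is equally undecidable whether the orbit does so at arbitrarily late times, and no recursively enumerable class of certificates captures the safe instances. None of this depends on a conjecture.

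The same holds for every CDS that is not quasi-periodic and whose frequencies span a space containing a scaled copy of a totally real number field of degree at least $11$ (Theorem~\ref{thm:main}). For quasi-periodic systems, with any frequencies, we show that reachability of $\Rexp$-definable sets is decidable assuming Schanuel's conjecture (Theorem~\ref{thm:quasi}). Under that conjecture, then, an arbitrarily small amount of damping can turn a decidable system into an undecidable one.

Our last result concerns the continuous Skolem problem. We keep the form~\eqref{eq:skolem}, with a fixed set $\Omega$ of algebraic frequencies, but allow the amplitudes to be built from $t$, $\pi$ and real algebraic constants using arithmetic, $\exp$ and $\log$. Like the classical amplitudes, such functions are eventually monotone, so all the oscillation still comes from a fixed linear system. We prove that the existence of a zero is then undecidable (Theorem~\ref{thm:skolem}). It follows that hyperplane reachability is undecidable for a fixed linear equation whose matrix is constant except for a non-oscillating diagonal term of size $O(1/t)$.

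Both reductions rest on the same observation. When the frequencies form a basis of a number field, the times at which the orbit most nearly repeats its initial phase correspond to the units of that field. These times can be recognised by two semi-algebraic inequalities. The units form a lattice of high rank, and logarithms give access to its coordinates. A single instant of time therefore carries an arbitrary tuple of integers.

Logarithms are essential to our arguments. We do not settle the classical continuous Skolem problem, nor reachability for semi-algebraic error sets.

\subparagraph*{Related Work.}
Reachability is decidable under various restrictions on the spectrum of $A$~\cite{LPY,Bell}. Assuming Schanuel's conjecture, the continuous Skolem problem is decidable on bounded intervals~\cite{COW-skolem}, and so is a robust form of reachability~\cite[Appendix~B]{DCosta}. A proof of Schanuel's conjecture was announced by OpenAI in December 2026 (see~\cite[Remark~1]{Lawton}); we keep it as an explicit hypothesis where it is used. In discrete time, o-minimality yields decision procedures for several relaxations of reachability~\cite{Karimov}, and recent preprints give algorithms for the Skolem problem~\cite{JianHe,Kravatskiy} and for positivity of simple recurrences~\cite{HeJian}.

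Undecidability is known for linear flows when one may switch between several matrices~\cite{OPSW}. For a single real variable, the closest results are those of Richardson~\cite{Richardson}, Wang~\cite{Wang} and Laczkovich~\cite{Laczkovich} on zeros of elementary functions. They rely on sines of non-linear arguments, such as $\sin(t^n)$ and $\sin(t\sin t^n)$, whereas in~\eqref{eq:skolem} every sine has a linear argument. We follow these authors in replacing a Diophantine equation by an inequality on a sum of non-negative penalties. Adamczewski and Konieczny~\cite{AK} prove undecidability for generalised polynomials, where nested floor functions play the part of nested sines.

The link between units and simultaneous approximation to a basis of a number field is classical~\cite{CSD,Peck}. Byszewski and Konieczny~\cite{BK} recover conjugates from fractional parts in order to define sets of units by generalised polynomials. Section~\ref{sec:units} is a continuous-time version of these ideas, in which only sines and cosines are available in place of fractional parts. The step from units to undecidability is, to our knowledge, new.

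Section~\ref{sec:prelim} fixes notation and recalls the results that we use. Section~\ref{sec:units} shows how to find units along an orbit. Section~\ref{sec:rexp} treats $\Rexp$-definable error sets, and Section~\ref{sec:skolem} treats the continuous Skolem problem.

\section{Preliminaries}
\label{sec:prelim}

A CDS is a pair $\tup{A,\vect x_0}$ with $A\in\QQ^{d\times d}$ and $\vect x_0\in\QQ^d$. Its solution can be written uniquely as
\[
\vect x(t)=e^{At}\vect x_0=\sum_{\lambda\in\mathcal E}\vect p_\lambda(t)\,e^{\lambda t},
\]
where $\mathcal E$ is a set of eigenvalues of $A$ and each $\vect p_\lambda$ is a non-zero vector of polynomials with algebraic coefficients. We call the elements of $\mathcal E$ the \emph{exponents} of the system, and their imaginary parts its \emph{frequencies}. The system is \emph{quasi-periodic} if every exponent has real part zero and every $\vect p_\lambda$ is constant.

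The individual terms can be recovered from the state. The routine proof is in Appendix~\ref{app:forms}.

\begin{lemma}
\label{lem:forms}
For each $\lambda\in\mathcal E$ there is a linear form $\ell_\lambda$ with complex algebraic coefficients such that $\ell_\lambda(\vect x(t))=e^{\lambda t}$. If $\vect p_\lambda$ is not constant, there is also such a form $\ell'_\lambda$ with $\ell'_\lambda(\vect x(t))=te^{\lambda t}$.
\end{lemma}

We write $\Rexp$ for the structure $\tup{\RR,0,1,+,\cdot,<,\exp}$. \emph{Definable} always means definable in $\Rexp$ without parameters, and a definable set is presented by a formula. We identify $\CC$ with $\RR^2$. Real algebraic numbers and the real logarithm are definable. The structure $\Rexp$ is o-minimal~\cite{Wilkie}, so every definable set is a finite disjoint union of definable $C^1$ cells~\cite[Chapter~7]{vdD}.

\emph{Schanuel's conjecture} states that if $z_1,\ldots,z_m\in\CC$ are linearly independent over $\QQ$, then $\QQ(z_1,\ldots,z_m,e^{z_1},\ldots,e^{z_m})$ has transcendence degree at least $m$. It implies that the theory of $\Rexp$ is decidable~\cite{MW}.

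Our reductions start from the following form of the negative solution of Hilbert's tenth problem, due to Matiyasevich.

\begin{theorem}[see~\cite{Jones}]
\label{thm:nine}
For every recursively enumerable set $S\subseteq\NN$ there is a polynomial $P\in\ZZ[a,z_1,\ldots,z_9]$ such that, for all $a\in\NN$, we have $a\in S$ if and only if $P(a,\vect z)=0$ for some $\vect z\in\NN^9$.
\end{theorem}

By Lagrange's four-square theorem, the same holds with $36$ unknowns ranging over $\ZZ$.

\section{Units along an Orbit}
\label{sec:units}

Throughout this section $K\subset\RR$ is a fixed totally real number field of degree $n\ge3$. Its ring of integers is $\mathcal O_K$, and its embeddings into $\RR$ are $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_n$. Implied constants depend only on $K$ and on the bases chosen below.

\subsection{Near Returns}

Let $\beta_1,\ldots,\beta_n$ be a $\ZZ$-basis of $\mathcal O_K$, and let $\omega_1,\ldots,\omega_n\in K$ be the dual basis under the trace form. Thus $\Tr(\omega_j\xi)$ is the $j$th coordinate of $\xi\in K$ in the basis $\beta_1,\ldots,\beta_n$. Duality says that the matrix $(\sigma_i(\omega_j))_{i,j}$ is the inverse of the transpose of $(\sigma_i(\beta_j))_{i,j}$. In particular,
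\begin{equation}
\label{eq:dual}
\sum_{j=1}^n\beta_j\omega_j=1,\qquad \sum_{j=1}^n\sigma_i(\beta_j)\,\omega_j=0\quad(2\le i\le n).
\end{equation}

We study the flow with frequencies $\omega_1,\ldots,\omega_n$. For $t\ge0$ write
\[
\omega_jt=2\pi m_j+\theta_j\qquad\text{with } m_j\in\ZZ \text{ and } -\pi<\theta_j\le\pi,
\]
and attach to $t$ the algebraic integer $\xi(t)\defeq\sum_jm_j\beta_j$. By~\eqref{eq:dual},
\begin{equation}
\label{eq:conjugates}
2\pi\,\xi(t)=t-\sum_j\beta_j\theta_j,\qquad
2\pi\,\sigma_i(\xi(t))=-\sum_j\sigma_i(\beta_j)\,\theta_j\quad(2\le i\le n).
\end{equation}
The state of the flow gives us the sines and cosines of the $\theta_j$, rather than the angles themselves. We therefore work with
\begin{equation}
\label{eq:observables}
r\defeq\sum_j(2-2\cos\omega_jt),\qquad
y_1\defeq t,\qquad
y_i\defeq-\sum_j\sigma_i(\beta_j)\sin\omega_jt\quad(2\le i\le n).
\end{equation}
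Note that
\begin{equation}
\label{eq:r}
\frac4{\pi^2}\sum_j\theta_j^2\ \le\ r\ \le\ \sum_j\theta_j^2 .
\end{equation}
Fix a rational number $c$ with $(2\pi)^n<c<2(2\pi)^n$.

\begin{definition}
A time $t>0$ is a \emph{near return} if $r\le t^{-2/n}$. It is a \emph{unit time} if moreover $|y_1\cdots y_n|\le c$.
\end{definition}

\begin{lemma}
\label{lem:unit}
At every sufficiently large near return $t$ we have $\xi(t)>0$ and
\begin{equation}
\label{eq:relative}
y_i=2\pi\,\sigma_i(\xi(t))\,\big(1+O(t^{-1/n})\big)\qquad(1\le i\le n).
\end{equation}
At every sufficiently large unit time, $\xi(t)$ is a unit of $\mathcal O_K$.
\end{lemma}

\begin{proof}
Put $\xi=\xi(t)$. By~\eqref{eq:r} we have $\theta_j=O(t^{-1/n})$. Hence~\eqref{eq:conjugates} gives $2\pi\xi=t+O(t^{-1/n})$, which proves $\xi>0$ and the case $i=1$ of~\eqref{eq:relative}. It also gives $\sigma_i(\xi)=O(t^{-1/n})$ for $i\ge2$.

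The norm $\prod_l\sigma_l(\xi)$ is a non-zero integer. So for $i\ge2$,
\[
\frac1{|\sigma_i(\xi)|}\ \le\ \prod_{l\ne i}|\sigma_l(\xi)|\ =\ O\big(t\cdot t^{-(n-2)/n}\big)\ =\ O(t^{2/n}).
\]
On the other hand, $|\theta-\sin\theta|\le|\theta|^3/6$ shows that $y_i-2\pi\sigma_i(\xi)=O(t^{-3/n})$. Multiplying the two estimates yields~\eqref{eq:relative}.

At a unit time, \eqref{eq:relative} bounds the absolute value of the norm of $\xi$ by $c\,(2\pi)^{-n}(1+O(t^{-1/n}))$. This is less than $2$ for large $t$, so the norm is $\pm1$.
\end{proof}

\subsection{Reading the Exponents of a Unit}

For a unit $u$ let $L(u)\defeq(\log|\sigma_1(u)|,\ldots,\log|\sigma_n(u)|)$. By Dirichlet's unit theorem, $L$ maps the group of positive units isomorphically onto a lattice of full rank in the hyperplane $H=\{\vect v\in\RR^n:\sum_iv_i=0\}$. The set
\[
\{\vect v\in H: v_1>0\text{ and }v_i<-v_1/n\text{ for }2\le i\le n\}
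\]
is an open cone in $H$, and it contains $(n-1,-1,\ldots,-1)$. So it contains a lattice point, and hence a primitive one. Extending the latter to a basis, we obtain a basis $u_0,u_1,\ldots,u_k$ of the positive units, where $k\defeq n-2$, such that
\begin{equation}
\label{eq:pisot}
u_0>1,\qquad |\sigma_i(u_0)|<u_0^{-1/n}\quad(2\le i\le n).
\end{equation}

Let $\varphi_0,\ldots,\varphi_k$ be the linear forms on $\RR^n$ that vanish at $(1,\ldots,1)$ and are dual to $L(u_0),\ldots,L(u_k)$. Their coefficients lie in the field generated by the numbers $\log|\sigma_i(u_j)|$, and so are definable. Whenever $y_1\cdots y_n\ne0$, put
\begin{equation}
\label{eq:readout}
B_i\defeq\varphi_i\big(\log|y_1|,\ldots,\log|y_n|\big)\qquad(1\le i\le k).
\end{equation}

The next proposition says that at unit times the $B_i$ are close to integers, and that every tuple of integers occurs.

\begin{proposition}
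\label{prop:read}
\leavevmode
\begin{enumerate}
\item Let $t$ be a sufficiently large unit time. Then $\xi(t)=u_0^{b_0}\cdots u_k^{b_k}$ for some integers $b_0,\ldots,b_k$, and $B_i=b_i+O(t^{-1/n})$ for $1\le i\le k$.
\item Let $(b_0,\ldots,b_k)$ run through a sequence in $\ZZ^{k+1}$ with $b_0\to+\infty$ and $b_i=o(b_0)$ for $1\le i\le k$. Put $\xi=u_0^{b_0}\cdots u_k^{b_k}$ and $t=2\pi\xi$. Then
\[
t\to\infty,\qquad t^{2/n}r\to0,\qquad |y_1\cdots y_n|\to(2\pi)^n,
\]
and eventually $t$ is a unit time with $\xi(t)=\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first statement, $\xi(t)$ is a positive unit by Lemma~\ref{lem:unit}. Taking logarithms in~\eqref{eq:relative} gives
\begin{equation}
\label{eq:logs}
\log|y_l|=\log2\pi+\sum_{i=0}^kb_i\log|\sigma_l(u_i)|+O(t^{-1/n})\qquad(1\le l\le n).
\end{equation}
Now apply $\varphi_i$, which annihilates the common term $\log 2\pi$.

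In the second statement, $L(\xi)=b_0\,(L(u_0)+o(1))$. By~\eqref{eq:pisot} we get $\xi\to\infty$ and $\sigma_i(\xi)=o(t^{-1/n})$ for $i\ge2$. Moreover
\[
\omega_jt=2\pi\Tr(\omega_j\xi)-2\pi\sum_{i=2}^n\sigma_i(\omega_j)\,\sigma_i(\xi),
\]
and $\Tr(\omega_j\xi)$ is an integer. So eventually $m_j=\Tr(\omega_j\xi)$, which means that $\xi(t)=\xi$, and $\theta_j=o(t^{-1/n})$. By~\eqref{eq:r} we obtain $t^{2/n}r\to0$. Then~\eqref{eq:relative} applies, and since $\xi$ has norm $\pm1$ it gives $|y_1\cdots y_n|\to(2\pi)^n<c$.
\end{proof}

\section{Error Sets Definable with Exponentiation}
\label{sec:rexp}

We now apply the previous section to an arbitrary CDS that contains a copy of the flow studied there.

\begin{definition}
A CDS has a \emph{field of frequencies of degree $n$} if there are a totally real number field $K\subset\RR$ of degree $n$ and a real number $\kappa>0$ such that $\kappa K$ is contained in the $\QQ$-linear span of the frequencies of the system.
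\end{definition}

\subsection{Unconditional Undecidability}

\begin{theorem}
\label{thm:main}
Let $\tup{A,\vect x_0}$ be a CDS that is not quasi-periodic and has a field of frequencies of degree at least $11$. For every recursively enumerable $S\subseteq\NN$ there is a definable family $(Y_a)$ of open subsets of $\RR^d$ such that, for all $a\in\NN$:
\begin{enumerate}
\item if $a\notin S$, then the orbit never meets $Y_a$;
\item if $a\in S$, then the orbit meets $Y_a$ at arbitrarily late times.
\end{enumerate}
In particular, it is undecidable whether the orbit of this system meets a given open definable set.
\end{theorem}

\begin{proof}
Let $K$ and $\kappa$ be as in the definition, with $n\ge11$, and use the notation of Section~\ref{sec:units}. Then $k\ge9$. Let $P$ be the polynomial given by Theorem~\ref{thm:nine}. We first construct error sets for the curve
\[
\Gamma(t)\defeq(t,\cos\omega_1t,\sin\omega_1t,\ldots,\cos\omega_nt,\sin\omega_nt)\in\RR^{2n+1},
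\]
and then transfer them to the given system.

Formulas~\eqref{eq:observables} and~\eqref{eq:readout} express $r$, $y_i$ and $B_i$ in terms of the coordinates of $\Gamma(t)$. We use the same formulas to regard them as definable functions on $\RR^{2n+1}$, whose first coordinate we continue to call $t$. Choose an integer $T\ge 4^{n}$ such that Proposition~\ref{prop:read}(1) applies to all unit times $t>T$, with error at most $t^{-1/(2n)}$. Let $V_a\subseteq\RR^{2n+1}$ be the set of points at which
\begin{gather}
t>T,\qquad r<t^{-2/n},\qquad 0<|y_1\cdots y_n|<c,\label{eq:V1}\\
B_i>-\tfrac12\quad(1\le i\le9),\label{eq:V2}\\
\max\big\{|P(a,\vect z)|:\ \vect z\in\RR^9,\ |z_i-B_i|\le t^{-1/(2n)}\text{ for }1\le i\le9\big\}<1.\label{eq:V3}
\end{gather}
The family $(V_a)$ is defined by a single formula in which $a$ is a free variable. Each $V_a$ is open, because the $B_i$ and the maximum in~\eqref{eq:V3} are continuous on the open set~\eqref{eq:V1}.

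Suppose that $\Gamma(t)\in V_a$. Then $t$ is a unit time greater than $T$, so there are integers $b_1,\ldots,b_9$ with $|B_i-b_i|\le t^{-1/(2n)}\le\frac12$. They are non-negative by~\eqref{eq:V2}. By~\eqref{eq:V3} the integer $P(a,b_1,\ldots,b_9)$ is zero. Hence $a\in S$.

Conversely, suppose that $P(a,b_1,\ldots,b_9)=0$ with $b_1,\ldots,b_9\in\NN$. Put $b_i=0$ for $9<i\le k$, and let $b_0\to+\infty$ in Proposition~\ref{prop:read}(2). The resulting times tend to infinity and eventually satisfy~\eqref{eq:V1}. Along them $B_i\to b_i$ by Proposition~\ref{prop:read}(1), so~\eqref{eq:V2} and~\eqref{eq:V3} eventually hold as well. Thus $\Gamma(t)\in V_a$ for arbitrarily large $t$.

It remains to recover $\Gamma$ from the state of the system. The number $\kappa$ is algebraic. After replacing it by a positive integer multiple, we may assume that each $\kappa\omega_j$ is an integer combination of the frequencies. Take the forms of Lemma~\ref{lem:forms}, and let
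\[
U\defeq\{\vect x\in\RR^d:\ell_\lambda(\vect x)\ne0\text{ for all }\lambda\in\mathcal E\}.
\]
This is an open set containing the orbit. The function $\ell_\lambda/|\ell_\lambda|$ takes the value $e^{\ii t\Im\lambda}$ at $\vect x(t)$, so a suitable product of integer powers of these functions takes the value $e^{\ii\omega_j\kappa t}$. Since the system is not quasi-periodic, there is an exponent $\lambda$ such that either $\Re\lambda\ne0$ or $\vect p_\lambda$ is not constant. In these two cases respectively,
\[
t=\frac{\log|\ell_\lambda(\vect x(t))|}{\Re\lambda}
\qquad\text{or}\qquad
t=\Re\frac{\ell'_\lambda(\vect x(t))}{\ell_\lambda(\vect x(t))}.
\]
We obtain a continuous definable map $\Psi\colon U\to\RR^{2n+1}$ with $\Psi(\vect x(t))=\Gamma(\kappa t)$ for all $t\ge0$. The sets $Y_a\defeq\Psi^{-1}(V_a)$ have the required properties. Taking $S$ undecidable gives the last assertion.
\end{proof}

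\begin{corollary}
\label{cor:poisson}
It is undecidable whether the orbit of the Markov chain~\eqref{eq:poisson} meets a given open definable set, and also whether it does so at arbitrarily late times. In neither case are the negative instances recursively enumerable.
\end{corollary}

\begin{proof}
With $\zeta=e^{2\pi\ii/23}$, the solution is $x_j(t)=\frac1{23}\sum_{l=0}^{22}\zeta^{-jl}e^{(\zeta^l-1)t}$. The exponents are the numbers $\zeta^l-1$, so the system is not quasi-periodic, and its frequencies are the numbers $\sin(2\pi l/23)$. Put $\kappa=\sin(2\pi/23)$. For $1\le l\le11$, the quotient $\sin(2\pi l/23)/\kappa$ is an integer polynomial of degree $l-1$ in $\cos(2\pi/23)$. These quotients therefore span $\QQ(\cos(2\pi/23))$, a totally real field of degree $11$. Apply Theorem~\ref{thm:main} to a set $S$ whose complement is not recursively enumerable.
\end{proof}

Consequently, every sound and effectively checkable notion of safety certificate, whether an invariant or a formal proof, fails on some safe instance for this one system.

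\begin{remark}
By Miller's dichotomy~\cite{Miller}, an o-minimal expansion of the real field either is polynomially bounded or defines $\exp$. So Theorem~\ref{thm:main} applies to the error sets of every o-minimal expansion that is not polynomially bounded.
\end{remark}

\subsection{Quasi-periodic Systems}

The proof above reads the elapsed time from the state, which is impossible for a quasi-periodic system. We now show that this changes the answer.

Let $\nu_1,\ldots,\nu_g$ be real algebraic numbers that are linearly independent over $\QQ$. Let $\torus^g\subset\CC^g$ be the product of $g$ unit circles, and put $\vect\tau(t)\defeq(e^{\ii\nu_1t},\ldots,e^{\ii\nu_gt})$. As in~\cite{COW-skolem}, Schanuel's conjecture serves to exclude accidental intersections. The following lemma is proved in Appendix~\ref{app:dimension}.

\begin{lemma}
\label{lem:dimension}
Assume Schanuel's conjecture. Let $Z\subseteq\torus^g$ be definable, and suppose that $\vect\tau(t)\in Z$ for some $t>0$. Then $\dim Z\ge g-1$. If $t$ is rational, then $\dim Z=g$.
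\end{lemma}

\begin{theorem}
\label{thm:quasi}
Assuming Schanuel's conjecture, it is decidable whether the orbit of a given quasi-periodic CDS meets a given definable set $Y$.
\end{theorem}

\begin{proof}
The theory of $\Rexp$ is decidable under our assumption. So we can test whether $\vect x_0\in Y$, and need only consider times $t>0$ and non-constant orbits.

Compute a $\ZZ$-basis $\nu_1,\ldots,\nu_g$ of the group generated by the frequencies. Then $\vect x(t)=\Phi(\vect\tau(t))$ for a computable Laurent polynomial map $\Phi$ with algebraic coefficients. Partition the definable set $\torus^g\cap\Phi^{-1}(Y)$ into finitely many definable $C^1$ cells. Such a partition can be found by enumeration, since the correctness of a candidate is a first-order sentence. Each cell $M$ is a $C^1$ submanifold of $\torus^g$. By Kronecker's theorem, $\vect\tau(t)$ enters every non-empty open subset of $\torus^g$ at arbitrarily late times. There are four cases, and first-order sentences tell them apart.
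\begin{enumerate}
\item If $\dim M=g$, then $M$ is open in $\torus^g$ and is reached.
\item Suppose that $\dim M=g-1$ and the flow is transverse to $M$ at some point. By the inverse function theorem, moving $M$ along the flow for times in $(-1,1)$ sweeps out a set with non-empty interior. The curve $\vect\tau$ enters that set at some time greater than $1$, and so meets $M$ at a positive time.
\item Suppose that $\dim M=g-1$ and the flow is tangent to $M$ everywhere. The vector field of the flow then restricts to a continuous vector field on $M$, which has a local integral curve through each point. By uniqueness of integral curves in $\torus^g$, if $\vect\tau$ met $M$ at a positive time it would stay in $M$ for an interval of times. That interval would contain a positive rational, contrary to Lemma~\ref{lem:dimension}. So $M$ is not reached at a positive time.
\item If $\dim M\le g-2$, then $M$ is not reached at a positive time, by Lemma~\ref{lem:dimension}.\qedhere
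\end{enumerate}
\end{proof}

\begin{example}
For $\varepsilon\in\QQ$ consider the system $\dot x_j=x_{j-1}-x_{j+1}-\varepsilon x_j$, where $j\in\ZZ/23\ZZ$, started at $(1,0,\ldots,0)$. Its exponents are $2\ii\sin(2\pi l/23)-\varepsilon$. Reachability of definable sets is undecidable for every $\varepsilon\ne0$. Assuming Schanuel's conjecture, it is decidable for $\varepsilon=0$.
\end{example}

\section{The Continuous Skolem Problem with Log-exp Amplitudes}
\label{sec:skolem}

The error sets of Theorem~\ref{thm:main} apply logarithms to oscillating quantities. In this section we show that transcendental functions need only be applied to the time variable, so that the dependence on the oscillating terms can be made linear.

A \emph{log-exp function} is a function on $[0,\infty)$ given by an expression built from $t$, $\pi$ and real algebraic constants using the field operations, $\exp$ and $\log$. We require that on $[0,\infty)$ no denominator vanishes and every argument of $\log$ is positive. Such functions are analytic, and by a theorem of Hardy~\cite{Hardy} they are eventually monotone. The amplitudes of the classical continuous Skolem problem are examples.

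\begin{theorem}
\label{thm:skolem}
Let $S\subseteq\NN$ be recursively enumerable. There is a finite set $\Omega$ of real algebraic numbers with the following property. From $a\in\NN$ one can compute log-exp functions $g_\omega,h_\omega$ such that
\[
f_a(t)=\sum_{\omega\in\Omega}\big(g_\omega(t)\cos\omega t+h_\omega(t)\sin\omega t\big)
\]
is negative throughout $[0,\infty)$ if $a\notin S$, and changes sign at arbitrarily late times if $a\in S$. In particular, for a suitable fixed $\Omega$ it is undecidable whether a sum of this form has a zero, and also whether it has infinitely many.
\end{theorem}

We can no longer take the logarithms of the $y_i$. We can, however, approximate $\log|y_i|$ by a Taylor polynomial if $|y_i|$ is close to a known function of $t$. This confines the exponents $(b_0,\ldots,b_k)$ of the unit $\xi(t)$ to a shrinking neighbourhood of a curve of our choice. We choose a curve on which each of $b_1,\ldots,b_{k-1}$ is the square of the next coordinate. Lattice points near this curve still carry an arbitrary tuple of integers, namely the excesses $b_i-b_{i+1}^2$. Coding by the excess over a square is a familiar device from recursion theory.

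Fix a polynomial $P$ with integer coefficients such that $a\in S$ if and only if $P(a,\vect z)=0$ for some $\vect z\in\ZZ^{36}$. Apply Section~\ref{sec:units} to $K=\QQ(\cos(2\pi/79))$, so that $n=39$ and $k-1=36$. Define
\[
s\defeq\log\Big(3+\frac t{2\pi}\Big),\qquad
\gamma_i\defeq s^{1/2^i}\quad(1\le i\le k),\qquad
\gamma_0\defeq\frac{s-\sum_{i=1}^k\gamma_i\log u_i}{\log u_0},
\]
and
\[
M_l\defeq\exp\Big(\sum_{i=0}^k\gamma_i\log|\sigma_l(u_i)|\Big)\qquad(1\le l\le n).
\]
Since $s>1$ for $t\ge0$, all of these are log-exp functions, and so is $1/\log s$. Because the $u_i$ are units,
\begin{equation}
\label{eq:M}
M_1\cdots M_n=1,\qquad\text{and also}\qquad \varphi_i(\log M_1,\ldots,\log M_n)=\gamma_i .
\end{equation}

Let $N=2^{k+1}$, and let $\Lambda(x)$ be the Taylor polynomial of degree $N-1$ of $\frac12\log(1+x)$ at $0$. Then
\begin{equation}
\label{eq:taylor}
\big|\tfrac12\log(1+x)-\Lambda(x)\big|\le|x|^N\qquad\text{for }|x|\le\tfrac12 .
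\end{equation}
Put
\begin{align*}
E_l&\defeq\Big(\frac{y_l}{2\pi M_l}\Big)^2-1 &&(1\le l\le n),\\
W_i&\defeq\gamma_i+\varphi_i\big(\Lambda(E_1),\ldots,\Lambda(E_n)\big) &&(1\le i\le k),\\
Z_i&\defeq W_i-W_{i+1}^2 &&(1\le i\le k-1).
\end{align*}
Each of these is a polynomial in the $\sin\omega_jt$ whose coefficients are log-exp functions.

\begin{lemma}
\label{lem:curve-sound}
Let $t$ be a sufficiently large near return at which $\gamma_k\sum_lE_l^2\le1$. Then $t$ is a unit time. Writing $\xi(t)=u_0^{b_0}\cdots u_k^{b_k}$, we have
\[
Z_i=b_i-b_{i+1}^2+O(s^{-1/2})\qquad(1\le i\le k-1).
\]
\end{lemma}

\begin{proof}
We have $|E_l|\le\gamma_k^{-1/2}$, and this bound tends to $0$ as $t\to\infty$. By~\eqref{eq:M},
\[
(y_1\cdots y_n)^2=(2\pi)^{2n}\prod_l(1+E_l),
\]
which is at most $c^2$ for large $t$. So $t$ is a unit time.

Next, $|E_l|^N\le\gamma_k^{-2^k}=1/s$. Hence~\eqref{eq:taylor} gives
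\[
\Lambda(E_l)=\log|y_l|-\log2\pi-\log M_l+O(1/s).
\]
Applying $\varphi_i$ and using~\eqref{eq:readout} and~\eqref{eq:M}, we find that $W_i=B_i+O(1/s)$. Since $t^{-1/n}=O(1/s)$, Proposition~\ref{prop:read}(1) now yields $W_i=b_i+O(1/s)$ for $1\le i\le k$. Finally $W_i=\gamma_i+O(1)=O(s^{1/2})$, and therefore $W_i^2=b_i^2+O(s^{-1/2})$.
\end{proof}

\begin{lemma}
\label{lem:curve-complete}
For every $\vect z\in\ZZ^{k-1}$ there is a sequence of times $t\to\infty$ along which
\[
t^{2/n}r\to0,\qquad \gamma_k\sum_lE_l^2\to0,\qquad (Z_1,\ldots,Z_{k-1})\to\vect z .
\]
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $\vect z$. For a large integer $q$, put
\[
b_k=q,\qquad b_i=b_{i+1}^2+z_i\quad(i=k-1,\ldots,1),
\]
so that $q=b_k\le\cdots\le b_1$. Choose $b_0\in\ZZ$ such that $\xi=u_0^{b_0}\cdots u_k^{b_k}$ satisfies $0\le\log\xi-b_1^2<\log u_0$, and put $t=2\pi\xi$. Then $b_0\log u_0=b_1^2+O(b_1)$. So, as $q\to\infty$, we have $b_0\to+\infty$ and $b_i=o(b_0)$ for $i\ge1$. By Proposition~\ref{prop:read}(2), $t^{2/n}r\to0$, and eventually $t$ is a unit time with $\xi(t)=\xi$.

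We claim that the differences $\delta_i\defeq b_i-\gamma_i$ are all $O(1/q)$. Since $s=\log(3+\xi)=b_1^2+O(1)$, we have $\delta_1=b_1-\sqrt s=O(1/b_1)$. For $1\le i<k$, the identity $\gamma_{i+1}^2=\gamma_i$ gives
\[
\delta_{i+1}=\frac{b_{i+1}^2-\gamma_i}{b_{i+1}+\gamma_{i+1}}=\frac{\delta_i-z_i}{b_{i+1}+\gamma_{i+1}},
\]
which is $O(1/q)$ by induction. Lastly, the definition of $\gamma_0$ gives $\sum_{i=0}^k\delta_i\log u_i=\log\xi-s=O(1/\xi)$. As $\xi\ge e^{q^2}$, it follows that $\delta_0=O(1/q)$ too.

By~\eqref{eq:logs} and the claim,
\[
\tfrac12\log(1+E_l)=\sum_{i=0}^k\delta_i\log|\sigma_l(u_i)|+O(t^{-1/n})=O(1/q).
\]
Thus $E_l=O(1/q)$, while $\gamma_k=q+O(1/q)$. Hence $\gamma_k\sum_lE_l^2=O(1/q)$. Lemma~\ref{lem:curve-sound} now applies and shows that $Z_i\to z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skolem}]
Write $\vect Z=(Z_1,\ldots,Z_{k-1})$. For a positive integer $T$ to be chosen, define
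\begin{equation}
\label{eq:f}
f_a\defeq1-\left(e^{T-t}+(1+t)^{2/n}\,r+\gamma_k\sum_{l}E_l^2+\frac{a^2+\sum_iZ_i^2}{\log s}+4P(a,\vect Z)^2\right).
\end{equation}
This is a polynomial in the $\cos\omega_jt$ and $\sin\omega_jt$, with log-exp coefficients, and its degree is bounded independently of $a$. The product formulas for sine and cosine put it in the required form, with $\Omega$ a fixed finite subset of $\ZZ\omega_1+\cdots+\ZZ\omega_n$. The amplitudes are fixed polynomials in $a$ with log-exp coefficients, so they are computable from $a$.

Suppose that $f_a(t)\ge0$. The five terms in the bracket are non-negative, so each is at most $1$. The first three show that $t\ge T$, that $t$ is a near return, and that $\gamma_k\sum_lE_l^2\le1$. If $T$ is large enough, Lemma~\ref{lem:curve-sound} provides $\vect z\in\ZZ^{k-1}$ with $\vect Z=\vect z+O(s^{-1/2})$. The fourth term bounds $a$ and the $|Z_i|$ by $\sqrt{\log s}$. By the mean value theorem,
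\[
P(a,\vect z)-P(a,\vect Z)=O\big((\log s)^{\deg P}\,s^{-1/2}\big),
\]
with an implied constant independent of $a$ and $T$. We fix $T$ so large that this difference is less than $\frac12$ in absolute value whenever $t\ge T$. The fifth term gives $|P(a,\vect Z)|\le\frac12$. So the integer $P(a,\vect z)$ is zero, and $a\in S$.

Conversely, suppose that $P(a,\vect z)=0$ for some $\vect z\in\ZZ^{k-1}$. Along the sequence of Lemma~\ref{lem:curve-complete} all five terms tend to $0$, so $f_a\to1$. On the other hand, $r\ge4$ whenever $\cos\omega_1t=-1$, and then $f_a(t)<0$. Hence $f_a$ changes sign at arbitrarily late times.
\end{proof}

The amplitudes can be absorbed into the differential equation, which leaves a constant hyperplane as the target.

\begin{corollary}
There are a constant matrix $A$ with real algebraic entries, a diagonal matrix $D(t)$ of log-exp functions with $D(t)=O(1/t)$ as $t\to\infty$, and a rational initial point, such that it is undecidable whether the solution of $\dot{\vect x}=(A+D(t))\,\vect x$ meets a given hyperplane. The coefficients of the hyperplane are given as constant log-exp expressions.
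\end{corollary}

\begin{proof}
Take $S$ undecidable and expand~\eqref{eq:f}, writing $y_1=(1+t)-1$. This expresses $f_a$ as a linear combination, with constant coefficients computable from $a$, of a fixed finite list of functions $\mu(t)\cos\omega t$ and $\mu(t)\sin\omega t$. Each $\mu$ is either $e^{-t}$ or a product of rational powers of $1+t$, $s$, $\log s$ and the $M_l$. Since $ds/dt=1/(6\pi+t)$, the logarithmic derivative $\mu'/\mu$ is $-1$ in the first case and $O(1/t)$ in the second. The vector $\frac{\mu(t)}{\mu(0)}(\cos\omega t,\sin\omega t)$ starts at $(1,0)$ and solves the planar system with matrix
\[
\begin{pmatrix}\mu'/\mu&-\omega\\ \omega&\mu'/\mu\end{pmatrix}.
\]
In the direct sum of these systems, $f_a$ is a constant linear form in the state.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
B.~Adamczewski and J.~Konieczny.
Bracket words: a generalisation of Sturmian words arising from generalised polynomials.
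\emph{Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem{AKOW}
S.~Almagor, E.~Kelmendi, J.~Ouaknine, and J.~Worrell.
Invariants for continuous linear dynamical systems.
In \emph{ICALP}, 2020. arXiv:2004.11661.

\bibitem{Bell}
P.~C. Bell, J.-C. Delvenne, R.~M. Jungers, and V.~D. Blondel.
The continuous Skolem--Pisot problem.
\emph{Theoret. Comput. Sci.}, 411:3625--3634, 2010.

\bibitem{BK}
J.~Byszewski and J.~Konieczny.
Pisot numbers, Salem numbers, and generalised polynomials.
Preprint, 2023.

\bibitem{CSD}
J.~W.~S. Cassels and H.~P.~F. Swinnerton-Dyer.
On the product of three homogeneous linear forms and indefinite ternary quadratic forms.
\emph{Philos. Trans. Roy. Soc. London Ser. A}, 248:73--96, 1955.

\bibitem{COW-recurrent}
V.~Chonev, J.~Ouaknine, and J.~Worrell.
On recurrent reachability for continuous linear dynamical systems.
In \emph{LICS}, 2016. arXiv:1507.03632.

\bibitem{COW-skolem}
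V.~Chonev, J.~Ouaknine, and J.~Worrell.
On the Skolem problem for continuous linear dynamical systems.
In \emph{ICALP}, 2016. arXiv:1506.00695.

\bibitem{DCosta}
J.~D'Costa, T.~Karimov, R.~Majumdar, J.~Ouaknine, M.~Salamati, and J.~Worrell.
The pseudo-reachability problem for diagonalisable linear dynamical systems.
arXiv:2204.12253, 2022.

\bibitem{vdD}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{Hainry}
E.~Hainry.
Reachability in linear dynamical systems.
In \emph{CiE}, 2008.

\bibitem{Hardy}
G.~H. Hardy.
\emph{Orders of Infinity}.
Cambridge University Press, 1910.

\bibitem{HeJian}
K.~He and W.~Jian.
Effective noncancellation and positivity for simple linear recurrences.
arXiv:2612.20630, 2026.

\bibitem{JianHe}
W.~Jian and K.~He.
Decidability of the Skolem problem for integer linear recurrence sequences.
arXiv:2612.20482, 2026.

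\bibitem{JonesWilkie}
G.~O. Jones and A.~J. Wilkie.
Locally polynomially bounded structures.
\emph{Bull. London Math. Soc.}, 40:239--248, 2008.

\bibitem{Jones}
J.~P. Jones.
Universal Diophantine equation.
\emph{J. Symbolic Logic}, 47:549--571, 1982.

\bibitem{Karimov}
T.~Karimov.
Verification of linear dynamical systems via o-minimality of the real numbers.
arXiv:2410.13053, 2024.

\bibitem{Kirby}
J.~Kirby.
Exponential algebraicity in exponential fields.
\emph{Bull. London Math. Soc.}, 42:879--890, 2010.

\bibitem{Kravatskiy}
A.~Kravatskiy.
Decidability of the Skolem problem from Vojta's conjecture.
arXiv:2612.25347, 2026.

\bibitem{Laczkovich}
M.~Laczkovich.
The removal of $\pi$ from some undecidable problems involving elementary functions.
\emph{Proc. Amer. Math. Soc.}, 131:2235--2240, 2003.

\bibitem{LPY}
G.~Lafferriere, G.~J. Pappas, and S.~Yovine.
Symbolic reachability computation for families of linear vector fields.
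\emph{J. Symbolic Comput.}, 32:231--253, 2001.

\bibitem{Lawton}
W.~M. Lawton.
Joint distribution of leftmost digits in positional notation and Schanuel's conjecture.
arXiv:2603.03110, 2026.

\bibitem{MW}
A.~Macintyre and A.~J. Wilkie.
On the decidability of the real exponential field.
In \emph{Kreiseliana}, pages 441--467. A~K~Peters, 1996.

\bibitem{Miller}
C.~Miller.
Exponentiation is hard to avoid.
\emph{Proc. Amer. Math. Soc.}, 122:257--259, 1994.

\bibitem{OPSW}
J.~Ouaknine, A.~Pouly, J.~Sousa-Pinto, and J.~Worrell.
On the decidability of membership in matrix-exponential semigroups.
\emph{J. ACM}, 66(3), Article~15, 2019.

\bibitem{Peck}
L.~G. Peck.
Simultaneous rational approximations to algebraic numbers.
\emph{Bull. Amer. Math. Soc.}, 67:197--201, 1961.

\bibitem{Richardson}
D.~Richardson.
Some undecidable problems involving elementary functions of a real variable.
\emph{J. Symbolic Logic}, 33:514--520, 1968.

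\bibitem{Wang}
P.~S. Wang.
The undecidability of the existence of zeros of real elementary functions.
\emph{J. ACM}, 21:586--589, 1974.

\bibitem{Wilkie}
A.~J. Wilkie.
Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function.
\emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:forms}}
\label{app:forms}

Let $V$ be the span, over the algebraic numbers, of the coordinate functions of $\vect x(t)$. Since $\dot{\vect x}=A\vect x$, the space $V$ is closed under $\partial=d/dt$. Choose a coordinate in which $\vect p_\lambda$ attains its degree $m$. Applied to this coordinate, the operator $\prod_{\mu\in\mathcal E\setminus\{\lambda\}}(\partial-\mu)^d$ removes the terms belonging to the other exponents. It leaves $q(t)e^{\lambda t}$ for a polynomial $q$ of degree $m$ with algebraic coefficients. Applying powers of $\partial-\lambda$ shows that $q^{(j)}(t)e^{\lambda t}\in V$ for $0\le j\le m$. These functions span the same space as $e^{\lambda t},te^{\lambda t},\ldots,t^me^{\lambda t}$.\qed

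\section{Proof of Lemma~\ref{lem:dimension}}
\label{app:dimension}

We use the following description of definable closure in $\Rexp$, which is~\cite[Theorem~4.2]{JonesWilkie} and rests on~\cite{Wilkie}. If a tuple $\vect y$ is definable from a tuple $\vect c$, then $\vect y$ extends to a tuple $\vect v\in\RR^m$ that solves a system
\[
F_1(\vect c,e^{\vect c},\vect v,e^{\vect v})=\cdots=F_m(\vect c,e^{\vect c},\vect v,e^{\vect v})=0,
\]
where the $F_i$ are integer polynomials and the Jacobian of the system with respect to $\vect v$ is non-singular at this solution. Exponentials of tuples are taken coordinatewise. The count of derivations that follows is standard; compare~\cite{Kirby}.

Let $p=\dim Z$, and let $\vect y\in\RR^{2g}$ list the real and imaginary parts of $\vect\tau(t)$. The point $\vect y$ lies in a definable cell of dimension at most $p$, so it is definable from a tuple $\vect c$ of at most $p$ of its coordinates. Take $\vect v$ as above. Put $F=\QQ(\vect c,\vect v,e^{\vect c},e^{\vect v})$, and let $\rho$ be the dimension of the $\QQ$-span of the entries of $\vect c$ and $\vect v$.

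The derivations $\partial\colon F\to F$ form an $F$-vector space of dimension $\trdeg F$. Consider the linear conditions $\partial(e^w)/e^w=\partial w$, one for each entry $w$ of $\vect c$ or $\vect v$. An integer linear relation among the $w$ gives the same relation among these conditions, so they have rank at most $\rho$. Add the conditions $\partial\vect c=0$, of which there are at most $p$. If $\partial$ satisfies all of them, then differentiating the system and using non-singularity gives $\partial\vect v=0$, and hence $\partial=0$. Therefore
\[
\trdeg F\le\rho+p .
\]

Choose $\rho$ entries of $\vect c$ and $\vect v$ that are linearly independent over $\QQ$. They are real, whereas $\ii\nu_1t,\ldots,\ii\nu_gt$ are purely imaginary and linearly independent over $\QQ$. So all $\rho+g$ numbers are linearly independent over $\QQ$. They and their exponentials are algebraic over $F(t)$, and Schanuel's conjecture gives
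\[
\rho+g\le\trdeg F(t)\le\rho+p+1 .
\]
Thus $p\ge g-1$. If $t$ is rational then $F(t)=F$, and the same argument gives $p\ge g$.\qed

\end{document}
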